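# Entanglement in random optical circuits: Exact solution and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement spectrum produced by a brickwork circuit of Haar random beam splitters, acting on a long chain of equally squeezed modes, is computed exactly at every depth. After an explicit change of variables it is the spectrum of a real Wishart matrix. The result is used to show that the von Neumann entropy and all Rényi entropies have Gaussian fluctuations of order one. The limiting variance is explicit, and the mean is obtained up to a vanishing error. The method is also applied to free fermions, where a product of pairs leads to the Laguerre symplectic ensemble and the Néel state to an explicit non-classical ensemble.

**Contents.** 1. Introduction and main result. 2. Squeezed light and its fermionic variants. 3. The law of the transmission eigenvalues. 4. Fluctuations near the hard edge. Appendix A. Chains shorter than the light cone.

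## 1. Introduction and main result

Random circuits of nearest neighbor gates are a standard model for the growth of entanglement in one dimension. When the gates are beam splitters and the input is squeezed light, as in Gaussian boson sampling, the state remains Gaussian. If all modes are equally squeezed, its entanglement entropies are linear statistics of the singular values of a block of $UU^\top$, where $U$ is the unitary matrix of the circuit.

At infinite depth $U$ is Haar distributed. In that case the asymptotic mean of the second Rényi entropy was computed in [IEH+23], where its variance was also shown to be of order one. At finite depth $U$ is a band matrix without unitary invariance, and much less is known. Shou, Iosue, Wang, Galitski and Gorshkov [SIW+26] proved that for brickwork circuits the mean of the second Rényi entropy scales diffusively with the depth, and they posed the problem of studying its fluctuations rigorously. In the related setting of noisy free fermions, fluctuations of order one were reported in [SBN23].

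In this article we solve the fluctuation problem for one-dimensional brickwork circuits. We first find the joint law of the whole entanglement spectrum. From it we derive a central limit theorem for every Rényi index, which holds until the depth comes within logarithmic factors of the saturation scale.

### 1.1. Notation and conventions

We write $[\![n]\!]=\{1,\dots,n\}$. The transpose and the adjoint of a matrix $M$ are $M^\top$ and $M^*$. The *$k$-corner* of $M$ is its upper left $k\times k$ block, and $D_k(M)$ is the determinant of that block. A *gate on* $(x,x+1)$ is a matrix in $U(2)$ acting on these two coordinates, extended by the identity. The Fourier transform is $\hat F(\xi)=\int_{\mathbb R}F(y)e^{-i\xi y}dy$. Constants denoted by $C$ may change from line to line.

### 1.2. Main result

The modes are indexed by a finite interval $\Lambda\subset\mathbb Z$, which we cut into $\Lambda_-=\{x\in\Lambda:x\le0\}$ and $\Lambda_+=\{x\in\Lambda:x\ge1\}$. We set $\ell=\min\{|\Lambda_-|,|\Lambda_+|\}$. The *brickwork circuit* of depth $n$ is
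$$U=U_n\cdots U_1,$$
where the layer $U_k$ has a gate on each pair $(x,x+1)$ in $\Lambda$ with $x\equiv n-k \pmod 2$. All gates are independent and Haar distributed. With this parity the last layer has a gate across the cut. No generality is lost, because a last layer without such a gate does not change the entanglement.

The *transmission eigenvalues* $T_1,T_2,\ldots\in(0,1]$ are the squares of the non-zero singular values of the $\Lambda_-\times\Lambda_+$ block of $UU^\top$.

**Theorem 1.1.** *Let $\ell\ge n$. Almost surely there are exactly $n$ transmission eigenvalues, and the variables $x_i=-\log T_i$ have joint density proportional to*
$$\prod_{i<j}|x_i-x_j|\prod_{i=1}^ne^{-x_i/2},\qquad x_i>0.\tag{1.1}$$
*Equivalently, they are distributed as the eigenvalues of $\Gamma\Gamma^\top$, where $\Gamma$ is an $n\times(n+1)$ matrix of independent real standard Gaussians.*

Now prepare every mode in a squeezed vacuum state with parameter $s>0$ and apply the circuit. Let $S_\alpha$ be the Rényi entropy of index $\alpha\in(0,\infty)$ of the modes in $\Lambda_-$, so that $S_1$ is the von Neumann entropy. For $\nu\ge1$ set
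$$h_\alpha(\nu)=\frac1{\alpha-1}\log\Big[\Big(\frac{\nu+1}2\Big)^\alpha-\Big(\frac{\nu-1}2\Big)^\alpha\Big],\qquad h_1=\lim_{\alpha\to1}h_\alpha,$$
and define
$$F_\alpha(y)=h_\alpha\Big(\sqrt{1+\omega e^{-y^2}}\Big),\qquad \omega=\sinh^2(2s).\tag{1.2}$$

**Theorem 1.2.** *Fix $s>0$ and $\alpha\in(0,\infty)$. Let $n\to\infty$, with $\Lambda$ depending on $n$ in any way such that $\ell\ge\sqrt n\log n$. Then*
$$\mathbb E S_\alpha=\frac{\sqrt n}{\pi}\int_{\mathbb R}F_\alpha(y)\,dy-\frac14h_\alpha(\cosh 2s)+o(1),\tag{1.3}$$
$$\operatorname{Var}S_\alpha\longrightarrow\sigma_\alpha^2=\frac1{2\pi^2}\int_0^\infty\xi\,\hat F_\alpha(\xi)^2\,d\xi>0,\tag{1.4}$$
*and $S_\alpha-\mathbb ES_\alpha$ converges in distribution to a centered Gaussian with variance $\sigma_\alpha^2$.*

No rescaling is involved in the last statement. The condition on $\ell$ is optimal up to the logarithm: since $S_\alpha\le\ell\,h_\alpha(\cosh2s)$, (1.3) fails when $\ell=o(\sqrt n)$.

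The idea behind Thm. 1.1 is the following. Only a triangle of gates matters for the cut. If the laws of these gates are tilted in a suitable inhomogeneous way, the circuit reproduces a corner of Dyson's circular orthogonal ensemble. The total tilt is a product of principal minors, and it can be undone by an explicit integral over the unitary group.

### Outline

Sec. 2 expresses the entropies through the transmission eigenvalues, states the results for fermions, and discusses earlier work. The exact laws are proved in Sec. 3, for the three initial states at once. Sec. 4 contains the central limit theorem, which gives Thm. 1.2 for $\ell\ge n$. Appdx. A extends it to shorter chains.

## 2. Squeezed light and its fermionic variants

### 2.1. Squeezed vacuum

The circuit maps the vector of annihilation operators $a$ to $Ua$. With $V=UU^\top$, the output is the centered Gaussian state with
$$\langle a_x^\dagger a_y\rangle=\sinh^2(s)\,\mathbf 1_{x=y},\qquad\langle a_xa_y\rangle=\tfrac12\sinh(2s)\,V_{xy}.$$
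Let $r$ and $A$ be the $\Lambda_-\times\Lambda_-$ and $\Lambda_-\times\Lambda_+$ blocks of $V$, so that $rr^*+AA^*=I$.

By Takagi's factorization, a unitary change of the modes in $\Lambda_-$ makes $r$ diagonal, with entries $\sqrt{1-T}$ where $T$ runs over the eigenvalues of $AA^*$. The reduced state is then a product of one-mode Gaussian states. Their symplectic eigenvalues are
$$\big(\cosh^2(2s)-(1-T)\sinh^2(2s)\big)^{1/2}=\sqrt{1+\omega T}.$$
A mode with symplectic eigenvalue $\nu$ has entropy $h_\alpha(\nu)$, and $h_\alpha(1)=0$. This gives the standard formula (cf. [IEH+23])
$$S_\alpha=\sum_ih_\alpha\big(\sqrt{1+\omega T_i}\big)=\sum_iF_\alpha(\sqrt{x_i}).\tag{2.1}$$

**Example 2.1. (Second Rényi entropy)** Here $F_2(y)=\frac12\log(1+\omega e^{-y^2})$, and Thm. 1.2 reads
$$\mathbb ES_2=-\sqrt{\frac n{4\pi}}\operatorname{Li}_{3/2}(-\omega)-\frac14\log\cosh(2s)+o(1),\qquad\sigma_2^2=\frac1{4\pi}\int_0^\omega\operatorname{Li}_{1/2}(-u)^2\,\frac{du}u.$$
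Indeed, for $\omega<1$ we have $\hat F_2(\xi)=-\frac{\sqrt\pi}2\sum_{k\ge1}(-\omega)^kk^{-3/2}e^{-\xi^2/4k}$, and hence
$$\sigma_2^2=\frac1{4\pi}\sum_{k,l\ge1}\frac{(-\omega)^{k+l}}{(k+l)\sqrt{kl}}.$$
This gives both formulas for $\omega<1$, and they extend to all $\omega>0$ by analyticity.

**Example 2.2. (Extreme modes)** Let $\ell\ge n$. Shifting all variables in (1.1) shows that $\mathbb P(\max_iT_i\le u)=u^{n/2}$ for $u\in[0,1]$. At the other end of the spectrum, Johnstone's theorem [Jns01] shows that $(-\log\min_iT_i-4n)/(2^{4/3}n^{1/3})$ converges to the Tracy–Widom GOE distribution.

### 2.2. Paired fermions

The same circuit acts on fermions through $c\mapsto Uc$. We take $\Lambda=\{-n+1,\dots,n\}$, which the first layer splits into $n$ pairs. Adding further pairs on either side would not change the entropies (see Lem. 3.2).

Prepare each pair in the state $2^{-1/2}(1+c_x^\dagger c_{x+1}^\dagger)|0\rangle$. The output is the Gaussian state with $\langle c_x^\dagger c_y\rangle=\frac12\mathbf 1_{x=y}$ and $\langle c_xc_y\rangle=\frac12V_{xy}$. Here $V=UZU^\top$, and $Z$ is the direct sum of $n$ copies of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Define the transmission eigenvalues using this $V$. The normal form of an antisymmetric matrix gives
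$$S_\alpha=\sum_{i=1}^nF^{\rm f}_\alpha\big(\sqrt{-\log T_i}\big),\qquad F^{\rm f}_\alpha(y)=\eta_\alpha\Big(\tfrac12-\tfrac12\sqrt{1-e^{-y^2}}\Big),\tag{2.2}$$
where $\eta_\alpha(p)$ is the Rényi entropy of a Bernoulli variable with parameter $p$.

**Proposition 2.3.** *Let $n$ be even. The transmission eigenvalues are $e^{-x_1},\dots,e^{-x_{n/2}}$, each repeated twice, where the $x_i>0$ have joint density proportional to*
$$\prod_{i<j}(x_i-x_j)^4\prod_ie^{-x_i}.\tag{2.3}$$
*As $n\to\infty$ along even values,*
$$\mathbb ES_\alpha=\frac{\sqrt n}\pi\int_{\mathbb R}F^{\rm f}_\alpha(y)\,dy+\frac14\log2+o(1),$$
*and the other conclusions of Thm. 1.2 hold with $F^{\rm f}_\alpha$ in place of $F_\alpha$.*

### 2.3. The Néel state

On the same chain, start instead with every second site occupied. The correlation matrix of the output is $\frac12(I+V)$, with $V=UZU^*$ and $Z=\operatorname{diag}(1,-1,\dots,1,-1)$. Write the eigenvalues of its restriction to $\Lambda_-$ as $\frac12(1+\lambda_i)$, $i\in[\![n]\!]$, so that $S_\alpha=\sum_i\eta_\alpha(\frac12(1+\lambda_i))$.

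**Proposition 2.4.** *The variables $\lambda_i\in(-1,1)$ have joint density proportional to*
$$\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\,\log\frac{1-\lambda_j^2}{1-\lambda_i^2}.\tag{2.4}$$

We do not carry out the asymptotic analysis of (2.4).

### 2.4. Relation to previous work

For optical circuits the closest work is [SIW+26], described in the Introduction. Their random walk representation of the second moments of $U$ is used in Appdx. A. For noisy fermions, the leading growth of the entropy has been studied in the physics literature through replicas [SBN23] and through self-averaging of the full counting statistics [McC26, TD26]. The latter approach relies on formulas for the classical symmetric exclusion process, and the integral $\int\log(1+\omega e^{-y^2})dy$ of Ex. 2.1 is the one found for that process in [DG09]. For all-to-all couplings, a closed eigenvalue dynamics was obtained in [BPS26]. To our knowledge, the laws (1.1), (2.3) and (2.4) and the limit theorems above are new for local circuits.

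Our proofs use several known ideas.

- The decomposition of Haar measure into independent rotations goes back to Hurwitz (see [DF17]), and Lem. 3.1 is a Householder reduction in the spirit of [DE02, KN04].
- Principal minors are known to factorize in such coordinates on flag manifolds and symmetric spaces [Lu99, CP09].
- Lem. 3.6 is a degenerate case of the Gelfand–Naimark integral.
- Sec. 4 follows Johansson's loop equation method [Joh98], in a form close to Stein's method (cf. [LLW19]). For $\beta=2$, a central limit theorem of the same form in the hard edge limit is due to Basor [Bas97].

The ensemble (1.1) also describes point-to-line last passage percolation with exponential weights [BR01, FW20]. In this analogy the gates correspond to the weights, and squeezing every mode corresponds to flat initial data.

## 3. The law of the transmission eigenvalues

### 3.1. Setting

In each of the three cases $V=UZU^\sharp$, where $Z$ is a direct sum of copies of a $2\times2$ matrix $Z_1$ (or simply $Z=I$ in the first case). We also need a sign $\varepsilon$ and a family of probability measures $\nu_b$, $b\ge0$:

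| case | $M^\sharp$ | $Z_1$ | $\varepsilon$ | $\nu_b$ |
|---|---|---|---|---|
| symmetric | $M^\top$ | $I$ | $1$ | density $\propto(1-\lvert w\rvert^2)^{b-1/2}$ on the unit disk |
| antisymmetric | $M^\top$ | $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ | $-1$ | point mass at $0$ |
| Hermitian | $M^*$ | $\operatorname{diag}(1,-1)$ | $1$ | density $\propto(1-w^2)^b$ on $(-1,1)$ |

Set
$$\rho(w)=\sqrt{1-|w|^2},\qquad K(w)=\begin{pmatrix}w&\varepsilon\rho(w)\\\rho(w)&-\bar w\end{pmatrix}.$$
In all three cases $d\nu_b/d\nu_0$ is proportional to $\rho^{2b}$.

For $g\in U(2)$ let $t(g)$ be the common modulus of its two off-diagonal entries. Under Haar measure $t^2$ is uniform on $[0,1]$. We let $\mu_b$ be the law on $U(2)$ with density $(b+1)t^{2b}$ with respect to Haar measure. Under $\mu_b$, the variable $t^2$ is Beta$(b+1,1)$, and the phases of the two entries in the first column are uniform, independent of each other and of $t$.

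Let $Z_n$ be the direct sum of $n$ copies of $Z_1$. The orbit $\mathcal O_n=\{WZ_nW^\sharp:W\in U(2n)\}$ consists of all unitary matrices of size $2n$ which are, respectively, symmetric, antisymmetric, or Hermitian with trace zero. The *invariant ensemble* $\mathcal E_n$ is the law of $WZ_nW^\sharp$ for Haar distributed $W$. Any other point of $\mathcal O_n$ can be used in place of $Z_n$ without changing this law.

**Lemma 3.1.** *Let $w\sim\nu_{n-1}$, $V'\sim\mathcal E_{n-1}$ and $B\in U(2n-1)$ be independent, and suppose that the first column of $B$ is uniform on the unit sphere. Then*
$$(1\oplus B)\,(K(w)\oplus V')\,(1\oplus B)^\sharp\sim\mathcal E_n.$$
*For $n=1$ the matrix $V'$ is absent.*

*Proof.* Let $V\sim\mathcal E_n$ and $w=V_{11}$. We first check that $w\sim\nu_{n-1}$.

In the antisymmetric case $w=0$. In the Hermitian case $(1+w)/2$ is the squared norm of $n$ coordinates of a uniform unit vector in $\mathbb C^{2n}$, so it is Beta$(n,n)$. In the symmetric case
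$$w\overset d=\frac{|p|^2-|p'|^2+2i\,p\cdot p'}{|p|^2+|p'|^2},$$
with $p,p'$ independent standard Gaussian vectors in $\mathbb R^{2n}$. Their Gram matrix has density proportional to $\det^{\,n-3/2}e^{-\operatorname{tr}/2}$, and $4\det/\operatorname{tr}^2=1-|w|^2$. Using the trace and $w$ as coordinates gives $w\sim\nu_{n-1}$.

In particular $\rho=\rho(w)>0$ almost surely. Choose $Q_0\in U(2n-1)$, depending measurably on $V$, so that $\tilde V=(1\oplus Q_0)V(1\oplus Q_0)^\sharp$ has first column $we_1+\rho e_2$. By symmetry its first row is $(w,\varepsilon\rho,0,\dots,0)$. The other columns are orthogonal to the first, which gives $\tilde V_{22}=-\bar w$ and $\tilde V_{2j}=0$ for $j\ge3$. Using symmetry again, $\tilde V=K(w)\oplus V''$ with $V''\in\mathcal O_{n-1}$.

By invariance, $V$ has the law of $(1\oplus Q)\tilde V(1\oplus Q)^\sharp$, with $Q$ Haar distributed and independent of $\tilde V$. We may take $Q=B(1\oplus Q')$, with $Q'$ an independent Haar matrix in $U(2n-2)$. Conditionally on $B$, $w$ and $V''$, the matrix $Q'V''(Q')^\sharp$ has law $\mathcal E_{n-1}$, and the result follows. ∎

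### 3.2. Triangular circuits

Let $U_\triangle$ be the circuit obtained by keeping, in each layer $k$, only the gates inside $\{k-n,\dots,n-k+1\}$. It acts on the $2n$ modes $-n+1,\dots,n$, which we relabel $1,\dots,2n$. Its gates are indexed by $1\le i\le j\le n$: the gate $g_{ij}$ lies in layer $j-i+1$ and acts on $(i+j-1,i+j)$. Put $V_n=U_\triangle Z_nU_\triangle^\sharp$.

**Lemma 3.2.** *Let $\ell\ge n$.*

1. *$U=U_{\rm out}U_\triangle$, where $U_{\rm out}$ is block diagonal with respect to the cut. In particular $UZU^\sharp$ and $V_n$ have the same transmission eigenvalues.*
2. *With $B_n=g_{1n}\cdots g_{12}$,*
$$V_n=B_n\big(g_{11}Z_1g_{11}^\sharp\oplus V_{n-1}\big)B_n^\sharp,\tag{3.1}$$
*where $V_{n-1}$ is built from the gates $g_{ij}$ with $i\ge2$.*

*Proof.* A discarded gate of layer $k$ is supported outside $\{k-n,\dots,n-k+1\}$. It therefore commutes with all retained gates in layers $k,\dots,n$ and can be moved past them. No gate across the cut is discarded. This proves (1).

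The gate $g_{1j}$ lies in layer $j$ and acts on $(j,j+1)$. Every gate with first index at least $2$ in layers $j,\dots,n$ acts on coordinates at least $j+2$. So $g_{12},\dots,g_{1n}$ can be applied last, which gives (2). ∎

Guided by (3.1), we define a matrix $\mathcal V_n\in\mathcal O_n$ as a function of parameters $(w_i)_{i\in[\![n]\!]}$ and $(g_{ij})_{1\le i<j\le n}$ through
$$\mathcal V_n=B_n\big(K(w_1)\oplus\mathcal V_{n-1}\big)B_n^\sharp.\tag{3.2}$$
Here $\mathcal V_{n-1}$ is built from the parameters whose indices are at least $2$, and $\mathcal V_0$ is empty. Let $r_n$ be the $n$-corner of $\mathcal V_n$ and $A_n$ its upper right $n\times n$ block. Since $B_n$ acts only on the first $n+1$ coordinates,
$$r_n\text{ is a function of }w_1,\ g_{12},\dots,g_{1n}\text{ and the }(n-1)\text{-corner of }\mathcal V_{n-1}.\tag{3.3}$$

We consider two laws under which the parameters are independent:
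$$\mathbb P_0:\ \ w_i\sim\nu_0,\ \ g_{ij}\sim\mu_0;\qquad\qquad\mathbb P_*:\ \ w_i\sim\nu_{n-i},\ \ g_{ij}\sim\mu_{2n-i-j}.$$
For either law, removing the index $1$ and relabeling leaves the corresponding law for $n-1$.

**Proposition 3.3.** *Under $\mathbb P_0$, $r_n$ has the law of the $n$-corner of $V_n$. Under $\mathbb P_*$, it has the law of the $n$-corner of a matrix from $\mathcal E_n$.*

*Proof.* For $n=1$ both statements follow from Lem. 3.1. We proceed by induction, and let $n\ge2$.

By the case $n=1$ of Lem. 3.1, $g_{11}Z_1g_{11}^\sharp$ has the law of $DK(w)D^\sharp$, with $w\sim\nu_0$ and $D=\operatorname{diag}(1,e^{i\theta})$ for an independent uniform $\theta$. In (3.1) this phase can be absorbed into the Haar gate $g_{12}$. The first statement then follows from (3.3) and the induction hypothesis.

For the second one, let $N=2n$. Take independent gates $\gamma_j\sim\mu_{N-1-j}$ on $(j,j+1)$, $2\le j\le N-1$, and write $\gamma_{N-1}\cdots\gamma_2=1\oplus B$. The squared moduli of the first column of $B$ are obtained by stick breaking, with independent remaining fractions
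$$t(\gamma_j)^2\sim\text{Beta}(N-j,1).$$
They are therefore uniform on the simplex. The phases in this column are uniform, independent of each other and of the moduli. Hence the column is uniform on the sphere, and Lem. 3.1 applies with this $B$.

The gates $\gamma_j$ with $j>n$ are applied last and act on coordinates larger than $n$, so they do not affect the $n$-corner. The remaining gates $\gamma_2,\dots,\gamma_n$ have the law of $g_{12},\dots,g_{1n}$ under $\mathbb P_*$. We conclude by (3.3) and the induction hypothesis. ∎

### 3.3. The change of measure

The density of $\mathbb P_*$ with respect to $\mathbb P_0$ involves all the parameters. The next lemma implies that it depends on them only through $r_n$. Write $t_{ij}=t_{ji}=t(g_{ij})$.

**Lemma 3.4.** *$A_n$ is lower triangular, and*
$$|(A_n)_{ii}|=\rho(w_i)\prod_{j\ne i}t_{ij}.$$

*Proof.* The case $n=1$ is clear, and we use induction. The matrix $B_n$ fixes $e_1$ and $e_{n+2},\dots,e_{2n}$. From the order of its factors,
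$$(B_n)_{ab}=0\ \text{ if }b>a+1,\qquad|(B_n)_{j,j+1}|=t_{1j}\ \text{ for }2\le j\le n,\qquad|(B_n)_{n+1,2}|=\prod_{j=2}^nt_{1j}.$$
By (3.2), $(A_n)_{11}=\varepsilon\rho(w_1)(B_n^\sharp)_{2,n+1}$, which has the required modulus.

Now let $2\le j\le n$. Column $n+j$ of $\mathcal V_n$ equals $B_nv$, where $v$ is column $(n-1)+(j-1)$ of $\mathcal V_{n-1}$, moved down by two places. By induction, $v_b=0$ for $b\le j$ and $v_{j+1}=(A_{n-1})_{j-1,j-1}$. Hence $(B_nv)_a=0$ for $a<j$, and
$$|(B_nv)_j|=t_{1j}\,|(A_{n-1})_{j-1,j-1}|.$$
This is the claim for column $j$ of $A_n$. ∎

**Corollary 3.5.** *The measures $\mathbb P_0$ and $\mathbb P_*$ are equivalent, and for a constant $c_n>0$,*
$$\frac{d\mathbb P_*}{d\mathbb P_0}=c_n\prod_{k=1}^{n-1}D_k(I-r_nr_n^*).$$

*Proof.* The density is proportional to
$$\prod_i\rho(w_i)^{2(n-i)}\prod_{i<j}t_{ij}^{2(n-i)+2(n-j)}=\prod_i|(A_n)_{ii}|^{2(n-i)},$$
which is almost surely positive. By unitarity $I-r_nr_n^*=A_nA_n^*$. Since $A_n$ is lower triangular, $D_k(A_nA_n^*)=\prod_{i\le k}|(A_n)_{ii}|^2$. Multiplying over $k<n$ gives the result. ∎

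**Lemma 3.6.** *Let $H$ be positive definite with eigenvalues $T_1,\dots,T_n$, and let $Q$ be Haar distributed in $U(n)$. Then*
$$\mathbb E\prod_{k=1}^{n-1}\frac1{D_k(QHQ^*)}=\prod_{i<j}\frac{\log T_i-\log T_j}{T_i-T_j},\tag{3.4}$$
*where a factor with $T_i=T_j$ is read as $1/T_i$.*

*Proof.* By continuity we may assume $T_1>\dots>T_n$. The eigenvalues of the $k$-corners of $QHQ^*$, $1\le k<n$, are then uniformly distributed on the Gelfand–Tsetlin polytope of interlacing arrays with top row $(T_i)$ [Bar01]. This polytope has volume $\prod_{i<j}(T_i-T_j)/\prod_{k<n}k!$.

The integrand in (3.4) is the reciprocal of the product of all entries of the array below the top row. This is the Jacobian of the map which takes the logarithm of each entry. That map preserves interlacing, so the integral over the polytope is the volume of the polytope with top row $(\log T_i)$. The ratio of the two volumes is (3.4). ∎

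### 3.4. Application to the three initial states

We use the classical law of transmission eigenvalues in Dyson's circular ensembles [Bee97, For06]. For the ensemble with index $\beta\in\{1,2,4\}$, split into two leads of $m$ channels each, their joint density on $(0,1)^m$ is proportional to
$$\prod_{i<j}|T_i-T_j|^\beta\prod_iT_i^{\beta/2-1}.\tag{3.5}$$
For $\beta=4$ the channels are quaternionic, and each $T_i$ appears twice in the complex representation.

*Proof of Thm. 1.1, of (2.3), and of Prop. 2.4.* By Lem. 3.2 and Prop. 3.3, it is enough to study $r_n$ under $\mathbb P_0$. The transmission eigenvalues are the eigenvalues of $I-r_nr_n^*$, which are all non-zero by Lem. 3.4. In the Hermitian case the $\lambda_i$ are the eigenvalues of $r_n$.

These spectra are invariant under $r_n\mapsto Qr_nQ^\sharp$, $Q\in U(n)$, and this map conjugates $I-r_nr_n^*$ by $Q$. By Prop. 3.3 the map also preserves the law of $r_n$ under $\mathbb P_*$. We may therefore average the reciprocal of the density in Cor. 3.5 over $Q$. It follows that the law of the spectrum for the circuit is, up to normalization, its law for $\mathcal E_n$ multiplied by the right hand side of (3.4).

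*Symmetric case.* $\mathcal E_n$ is the circular orthogonal ensemble, so (3.5) holds with $\beta=1$ and $m=n$. Multiplying by (3.4) gives
$$\prod_{i<j}|\log T_i-\log T_j|\prod_iT_i^{-1/2}dT_i,$$
which is (1.1).

*Antisymmetric case.* If $V\sim\mathcal E_n$, then $VZ_n^{-1}$ belongs to the circular symplectic ensemble. For even $n$ the matrix $Z_n$ is block diagonal with respect to the cut, so (3.5) holds with $\beta=4$ and $m=n/2$. With every eigenvalue doubled, (3.4) becomes
$$\prod_{i<j\le m}\Big(\frac{\log T_i-\log T_j}{T_i-T_j}\Big)^4\prod_{i\le m}\frac1{T_i}.$$
The product of the two is $\prod_{i<j}(\log T_i-\log T_j)^4\prod_idT_i$, which is (2.3).

*Hermitian case.* Under $\mathbb P_*$, $\frac12(I+r_n)$ has the law of $YY^*$, where $Y$ is an $n\times n$ block of a Haar matrix in $U(2n)$. By (3.5) with $\beta=2$, the $\lambda_i$ have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2$. Multiplying by (3.4) with $T_i=1-\lambda_i^2$ gives (2.4). ∎

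## 4. Fluctuations near the hard edge

### 4.1. Setting

Fix $\beta\ge1$ and $\kappa>0$. Let $x_1,\dots,x_m>0$ have density proportional to
$$\prod_{i<j}|x_i-x_j|^\beta\prod_ie^{-\kappa x_i},$$
and set $y_i=\sqrt{x_i}$ and $R=\sqrt{2\beta m/\kappa}$. We assume throughout that $R\ge1$. The $y_i$ spread over $[0,R]$, so a fixed decaying test function sees only about $\sqrt m$ of them.

We call $F$ *admissible* if it is even and extends analytically to a strip around $\mathbb R$, on which it decays faster than any power of $|z|$.

**Theorem 4.1.** *Let $F$ be admissible and real on $\mathbb R$. As $m\to\infty$,*
$$\sum_{i=1}^mF(y_i)-\frac{\kappa R}{\pi\beta}\int_{\mathbb R}F(y)\,dy$$
*converges in distribution, together with its first two moments, to a Gaussian with mean and variance*
$$c=\frac{\beta-2}{4\beta}F(0),\qquad\sigma^2=\frac1{2\pi^2\beta}\int_0^\infty\xi\,\hat F(\xi)^2\,d\xi.$$

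For $z\notin\mathbb R$ define
$$G(z)=\sum_i\frac z{z^2-x_i}=\frac12\sum_i\Big(\frac1{z-y_i}+\frac1{z+y_i}\Big).$$
Let $q(z)=\sqrt{z^2-R^2}$, with the branch asymptotic to $z$ at infinity, and set
$$M=\frac\kappa\beta(z-q),\qquad M_+=\frac\kappa\beta(z+q),\qquad\Delta=G-M.$$
Then $M$ and $M_+$ are the roots of $\frac\beta2u^2-\kappa zu+\kappa m$. Moreover $M(z)=\int\mathsf m(dy)/(z-y)$, where
$$\mathsf m(dy)=\frac\kappa{\pi\beta}\sqrt{(R^2-y^2)_+}\,dy$$
has total mass $m$.

We integrate by parts with the vector field $\mathcal D_z=\sum_iv(x_i)\partial_{x_i}$, where $v(x)=x/(z^2-x)$. There are no boundary terms, because $v(0)=0$ and the density vanishes when two points meet. For a $C^1$ function $\Phi$ which is bounded with bounded gradient, we get $\mathbb E[L\Phi+\mathcal D_z\Phi]=0$, where
$$\begin{aligned}L&=\sum_iv'(x_i)+\beta\sum_{i<j}\frac{v(x_i)-v(x_j)}{x_i-x_j}-\kappa\sum_iv(x_i)\\&=\frac\beta2G^2-\kappa zG+\kappa m+\frac{\beta-2}4\Big(G'-\frac Gz\Big).\end{aligned}\tag{4.1}$$
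In terms of $\Delta$ this is the loop equation
$$\kappa q\,\mathbb E[\Delta\Phi]=\frac\beta2\mathbb E[\Delta^2\Phi]+\frac{\beta-2}4\mathbb E\Big[\Big(G'-\frac Gz\Big)\Phi\Big]+\mathbb E[\mathcal D_z\Phi].\tag{4.2}$$

### 4.2. A priori estimates

We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$.

**Lemma 4.2.** *For each $\eta>0$ there is $C=C(\eta,\beta,\kappa)$ such that*
$$\|\Delta(z)\|_2\le C,\qquad\|\Delta(z)\|_4^4\le CR$$
*whenever $|\operatorname{Im}z|\ge\eta$ and $|z|\le R/2$.*

*Proof.* By conjugation we may take $\operatorname{Im}z\ge\eta$. Then $\operatorname{Im}G<0$, $\operatorname{Im}q\ge R/2$ and $|M|\le CR$. From
$$\frac12\sum_{i}\big(|z-y_i|^{-2}+|z+y_i|^{-2}\big)=\frac{|\operatorname{Im}G|}{\operatorname{Im}z}$$
we obtain
$$|G'|+|\nabla_yG|^2+|\mathcal D_z\overline G|\le C\,|\operatorname{Im}G|.\tag{4.3}$$
For the last term, note that $|\mathcal D_z\overline G|\le\sum_iy_i^2|z|\,|z^2-y_i^2|^{-3}$, and that the larger of $|z\pm y_i|$ is at least $\max\{|z|,y_i\}$.

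On the convex set $\{y_1>\dots>y_m>0\}$, minus the logarithm of the density of $(y_i)$ is $\kappa|y|^2$ plus a convex function. The Brascamp–Lieb inequality [BL76] therefore gives
$$\operatorname{Var}f\le(2\kappa)^{-1}\,\mathbb E|\nabla_yf|^2.\tag{4.4}$$
Let $u=\mathbb EG$, $a=\mathbb E|G-u|^2$ and $b=\mathbb E|G-u|^4$. Since $\mathbb E|\operatorname{Im}G|\le|u|$, (4.3) and (4.4) give $a\le C|u|$.

*The mean.* The identity $\mathbb EL=0$ now yields
$$\tfrac\beta2|u-M|\,|u-M_+|=\big|\tfrac\beta2u^2-\kappa zu+\kappa m\big|\le C|u|.$$
This implies $|u|\le CR$, and hence $a\le CR$. Also $|u-M_+|\ge\operatorname{Im}M_+\ge\kappa R/(2\beta)$, so $|u-M|\le C$.

*The fourth moment.* Applying (4.4) to $(G-u)^2$ gives
$$b\le a^2+C\,\mathbb E\big[|G-u|^2|G|\big]\le a^2+CRa+C\sqrt{ab}.$$
Since $a\le CR$, it follows that
$$b\le CRa.\tag{4.5}$$
In particular $\|\Delta\|_4^2\le CR$.

*Improving the variance.* Take $\Phi=\overline\Delta$ in (4.2). By (4.3) and the Cauchy–Schwarz inequality,
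$$R\,\|\Delta\|_2^2\le C\big(\|\Delta\|_4^2+\|G\|_2\big)\|\Delta\|_2+C|u|\le CR\,(\|\Delta\|_2+1).$$
Hence $\|\Delta\|_2\le C$. Then $a\le C$, and (4.5) gives the second bound. ∎

For admissible $F$, possibly complex valued, put $X_F=\sum_iF(y_i)-\int F\,d\mathsf m$. By Cauchy's formula,
$$X_F=\frac1{2\pi i}\oint F(z)\Delta(z)\,dz.\tag{4.6}$$
The contour is the positively oriented boundary of a strip $|\operatorname{Im}z|\le\eta$, with $\eta$ small.

On the part of the contour where $|z|>R/2$ we have $|\Delta|\le2m/\eta\le C|z|^2$. Together with Lem. 4.2, this shows that uniformly in $m$,
$$\|\Delta(z)\|_2\le C(1+|z|^2)\ \text{ on the contour},\qquad\|X_F\|_2\le C_F.\tag{4.7}$$
We also have
$$\int F\,d\mathsf m=\frac{\kappa R}{\pi\beta}\int_{\mathbb R}F(y)\,dy+O(R^{-1}).\tag{4.8}$$

### 4.3. The limit theorem and application to entropies

*Proof of Thm. 4.1.* By (4.8) it is enough to consider $X=X_F$. We claim that for every $C^1$ function $\varphi$ with bounded derivative,
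$$\mathbb E[X\varphi(X)]=c\,\mathbb E\varphi(X)+\sigma^2\,\mathbb E\varphi'(X)+o(1).\tag{4.9}$$

Fix $z$ on the contour in (4.6), with $\pm\operatorname{Im}z>0$, and take $\Phi=\varphi(X)$ in (4.2). By (4.7), $\|\Phi\|_2\le C$. We examine the three terms on the right hand side as $m\to\infty$.

The first one is $O(\sqrt R)$, by Lem. 4.2.

For the second one, Lem. 4.2 with $\eta/2$ and Cauchy's estimate give $\|\Delta'(z)\|_2\le C$. Since $M'(z)=O(1)$, we get $G'-G/z=-M/z+O(1)$ in $L^2$.

For the third one,
$$\mathcal D_z\Phi=\varphi'(X)\sum_iH_z(y_i),\qquad H_z(y)=\frac{yF'(y)}{2(z^2-y^2)}.$$
The function $H_z$ is admissible, on a narrower strip. By (4.7) and (4.8),
$$\sum_iH_z(y_i)=\frac{\kappa R}{\pi\beta}J(z)+O(1)\ \text{ in }L^2,\qquad J(z)=\int_{\mathbb R}H_z(y)\,dy=\frac12\int_{\mathbb R}\frac{F'(y)}{z-y}\,dy.$$

We divide (4.2) by $\kappa q$. Using $q/R\to\pm i$ and $M/(\kappa q)\to-1/\beta$, we obtain
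$$\mathbb E[\Delta(z)\varphi(X)]=\frac{\beta-2}{4\beta z}\,\mathbb E\varphi(X)\mp\frac{i}{\pi\beta}J(z)\,\mathbb E\varphi'(X)+o(1).$$
Now multiply by $F(z)/2\pi i$ and integrate over the contour. The error is still $o(1)$, by (4.7) and dominated convergence. The first term gives $c\,\mathbb E\varphi(X)$. Since $F$ and $J$ are even, the two lines contribute equally to the second term, and the coefficient of $\mathbb E\varphi'(X)$ is
$$\frac1{\pi^2\beta}\int_{\mathbb R+i\eta}F(z)J(z)\,dz.$$
For $\operatorname{Im}z>0$ we have $J(z)=\frac12\int_0^\infty\xi\hat F(\xi)e^{i\xi z}d\xi$, so this coefficient equals $\sigma^2$. This proves (4.9).

The choices $\varphi(x)=1$ and $\varphi(x)=x$ give $\mathbb EX\to c$ and $\mathbb EX^2\to c^2+\sigma^2$. In particular the variables $X$ are tight and uniformly integrable. With $\varphi(x)=e^{i\theta x}$, (4.9) shows that the characteristic function $\psi$ of any subsequential limit solves
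$$\psi'(\theta)=(ic-\sigma^2\theta)\psi(\theta).$$
The limit is therefore the stated Gaussian. ∎

*Proof of Thm. 1.2 for $\ell\ge n$, and end of the proof of Prop. 2.3.* We first check that the test functions are admissible.

Both $F_\alpha$ and $F_\alpha^{\rm f}$ are even and real analytic. For $F^{\rm f}_\alpha$ at $y=0$, this uses that $\eta_\alpha(\frac12-\frac12\lambda)$ is an even analytic function of $\lambda\in(-1,1)$.

Next let $|\operatorname{Im}z|\le1$ with $|\operatorname{Re}z|$ large, and write $\nu=\sqrt{1+\omega e^{-z^2}}$. Then
$$\frac{\nu-1}2=\frac{\omega e^{-z^2}}{2(\nu+1)},\qquad\frac{1-\sqrt{1-e^{-z^2}}}2=\frac{e^{-z^2}}{2\big(1+\sqrt{1-e^{-z^2}}\big)}.$$
Each of these quantities has an analytic logarithm equal to $-z^2+O(1)$. It follows that both functions extend analytically to a thin strip, with Gaussian decay.

For squeezed light, apply Thm. 4.1 to (2.1) with $(\beta,\kappa,m)=(1,\frac12,n)$. Here $R=2\sqrt n$, $\kappa R/(\pi\beta)=\sqrt n/\pi$ and $c=-\frac14F_\alpha(0)=-\frac14h_\alpha(\cosh2s)$.

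For paired fermions, take $(\beta,\kappa,m)=(4,1,n/2)$ and $F=2F^{\rm f}_\alpha$, as dictated by (2.2) and (2.3). Again $R=2\sqrt n$. Now $\kappa R/(\pi\beta)=\sqrt n/(2\pi)$ and $c=\frac14F^{\rm f}_\alpha(0)=\frac14\log2$. In the variance, the factor $4$ coming from the doubling cancels $1/\beta$. ∎

## Appendix A. Chains shorter than the light cone

We complete the proof of Thm. 1.2. Let $\sqrt n\log n\le\ell<n$ and put $\Lambda'=\Lambda\cup\{-n+1,\dots,n\}$. Let $U'$ be the circuit on $\Lambda'$, coupled with $U$ so that they share the gates inside $\Lambda$, and let $S'_\alpha$ be its entropy. The theorem is already proved for $S_\alpha'$, so the following lemma suffices.

**Lemma A.1.** $\mathbb E|S_\alpha-S'_\alpha|^2\to0$ *as $n\to\infty$.*

*Proof.* Extend $U$ by the identity on $\Lambda'\setminus\Lambda$. This does not change its transmission eigenvalues. Lem. 3.2(1) holds for arbitrary values of the gates, including the identity, so each circuit has at most $n$ transmission eigenvalues. In particular $0\le S_\alpha,S'_\alpha\le Cn$.

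*Localization of the rows.* Consider the unit row vectors $u_{x,k}=e_x^\top U_n\cdots U_{k+1}$. A Haar gate replaces the expected squared moduli of its two coordinates by their average. Hence $\mathbb E|u_{x,k}(\cdot)|^2$ is the law, after $n-k$ steps, of a walk started at $x$ (cf. [SIW+26]). At each step the walk moves to a uniformly chosen site of its gate, and it stays put if it has no gate.

On $\mathbb Z$, the midpoints of the successive gates visited form a simple random walk. On an interval, the walk is obtained from this one by reflection at the ends, which does not increase distances. Set $\delta=\exp(-(\log n)^2/200)$. By Hoeffding's inequality, for large $n$ the displacement exceeds $\ell/4$ with probability at most $\delta^4$.

By Markov's inequality and a union bound, the following event has probability at least $1-Cn^2\delta^2$: for both circuits, all $k$ and all $|x|\le2n$, the part of $u_{x,k}$ at distance greater than $\ell/4$ from $x$ has norm at most $\delta$. We work on this event.

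*Comparison of the blocks.* Let $V=UU^\top$ and $V'=U'U'^\top$, and take $x\le0<y$. Both $V_{xy}$ and $V'_{xy}$ vanish unless $|x|,|y|\le2n$. If $\max\{|x|,|y|\}>2\ell/3$, then $|x-y|>\ell/2$, and so $|V_{xy}|,|V'_{xy}|\le2\delta$.

Otherwise we use
$$U'-U=\sum_kU_n\cdots U_{k+1}(U'_k-U_k)U'_{k-1}\cdots U'_1.$$
The non-zero rows of $U_k'-U_k$ lie outside $\Lambda$ or at its endpoints. For large $n$ they are at distance greater than $\ell/4$ from both $x$ and $y$. Hence rows $x$ and $y$ of $U'-U$ have norm at most $2n\delta$.

In all cases $|V_{xy}-V'_{xy}|\le4n\delta$. The two off-diagonal blocks therefore differ by at most $Cn^2\delta$ in operator norm. By Weyl's inequality, the same bound holds for the differences of their ordered singular values.

The function $\tau\mapsto h_\alpha(\sqrt{1+\omega\tau^2})$ is Hölder continuous on $[0,1]$ with exponent $\gamma=\min\{2\alpha,1\}$. So (2.1) gives $|S_\alpha-S'_\alpha|\le Cn(n^2\delta)^\gamma$ on our event. Altogether,
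$$\mathbb E|S_\alpha-S'_\alpha|^2\le Cn^2(n^2\delta)^{2\gamma}+Cn^4\delta^2\longrightarrow0.\qquad∎$$
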